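\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\pnk}{\mathbb{P}^{n_1}\times\cdots\times\mathbb{P}^{n_k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality for Hilbert functions of points]{Universality for the Hilbert functions and borders of sets of points in $\pnk$}
\author{Claude}
\date{Autonomous unpublished manuscript}

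\begin{abstract}
Van Tuyl showed that the eventual behaviour of the Hilbert function of a set of points in $\pnk$ is recorded by its border, and he classified the borders in $\popo$. He asked for a classification of the borders, and of the Hilbert functions, in every product of projective spaces. We prove that for $k\geq2$ the second problem is universal. Any system of polynomial equations over $\mathbb Z$ can be converted, in polynomial time, into a function that is the Hilbert function of a set of points over an infinite field $K$ exactly when the system has a solution in $K$. In particular, the Hilbert functions of points in $\popo$ depend on the characteristic. We also prove that recognizing borders is NP-hard in every product other than $\popo$, and universal when $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Geramita, Maroscia and Roberts \cite{GeMaRo} classified the Hilbert functions of finite sets of points in $\pr^n$. Their criterion is a list of numerical inequalities. It can be checked quickly, and it is the same over every infinite field. One would like a criterion of this kind for points in a product of projective spaces.

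Van Tuyl \cite{VT1} proved that the Hilbert function of a finite set $X\subseteq\pnk$ is constant in the $l$th variable from degree $|\pi_l(X)|-1$ on, where $\pi_l$ is the $l$th projection. He called the arrays of eventual values the \emph{border}, and he used the Gale--Ryser Theorem to classify the borders in $\popo$. His paper poses two general problems \cite[Questions 1.1 and 4.13]{VT1}.

\begin{question}\label{q1}
Which functions $\N^k\to\N$ are Hilbert functions of sets of distinct points in $\pnk$?
\end{question}

\begin{question}\label{q2}
Which tuples of arrays are borders of such Hilbert functions?
\end{question}

Most work on Question \ref{q1} concerns $\popo$. Giuffrida, Maggioni and Ragusa \cite{GiMaRa} found necessary conditions, showed that they are not sufficient, and settled the arithmetically Cohen--Macaulay case. That case was treated for all $k$ in \cite{VT2}. Bonacini and Marino \cite{BM} gave sufficient conditions in $\popo$, and further values of these functions were determined by Maican \cite{Ma}. Favacchio \cite{F} classified the Hilbert functions of \emph{all} bigraded quotients of $K[x_0,x_1,y_0,y_1]$, by a combinatorial condition that does not involve the field. For sets of points the problem has remained open, even in $\popo$ (see \cite{GV}). We know of no answer to Question \ref{q2} for $k\geq2$ beyond Van Tuyl's.

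Our main result determines the exact difficulty of Question \ref{q1} in every product.

\begin{theorem}\label{main}
Fix $k\geq2$ and $n_1,\dots,n_k\geq1$. There is a polynomial-time algorithm that converts a finite system $\Phi$ of polynomial equations with integer coefficients into a function $H_\Phi:\N^k\to\N$ with the following property. For every infinite field $K$, the function $H_\Phi$ is the Hilbert function of a set of distinct points in $\pnk$ over $K$ if and only if $\Phi$ has a solution in $K$.
\end{theorem}

The hoped-for criterion therefore does not exist. Already in $\popo$ there are functions that occur only in characteristic $2$, and functions that occur in every characteristic except $2$. Over each infinite field, Question \ref{q1} is polynomial-time equivalent to the solvability of polynomial equations (Corollary \ref{consequences}).

Our second result completes Van Tuyl's classification of borders to a dichotomy. His criterion in $\popo$ is a comparison of two partitions, and so can be checked in polynomial time. Unless $\mathrm P=\mathrm{NP}$, no other product admits a criterion with this property.

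\begin{theorem}\label{borders}
Fix $k\geq2$ and $n_1,\dots,n_k\geq1$.
\begin{enumerate}
\item[(i)] If $\pnk$ is not $\popo$, then over every infinite field it is NP-hard to decide whether a tuple of arrays is the border of a set of points in $\pnk$.
\item[(ii)] If $k\geq3$, then Theorem \ref{main} holds with borders in place of Hilbert functions.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is modelled on the universality theorems for point configurations of Mn\"ev \cite{Mn} and Sturmfels \cite{St}, which rest on von Staudt's constructions. Erman \cite{E} proved a result in a similar spirit for the singularities of Hilbert function strata of punctual schemes in affine spaces. The difficulty in our setting is that a Hilbert function, unlike a matroid, does not say which points are incident to which curves. We overcome it by placing many points on curves $E$ of degree $(2,2)$. Along suitable lines $i+j=\text{constant}$, the Hilbert function detects the class of these points in the Picard group of $E$. As $j$ decreases, prescribed rulings enter the base locus one at a time, and each removes at most one point from $E$. Comparing the successive classes forces three pairs of rulings to be in involution, and this relation suffices to encode arithmetic.

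Section 2 recalls the border and proves two lemmas on linear systems. Section 3 translates polynomial equations into conditions on involutions of $\pr^1$. Theorem \ref{main} is proved in Section 4, and Theorem \ref{borders} in Section 5.

Throughout, $K$ is an infinite field of any characteristic, and the points of a finite set are distinct and $K$-rational.

\section{Hilbert functions, borders, and fixed curves}

Let $X\subseteq\pnk$ be a finite set with multi-homogeneous ideal $I_X\subseteq R$. Its Hilbert function is $H_X(\underline i)=\dim_K(R/I_X)_{\underline i}$. This is the rank of the matrix obtained by evaluating the monomials of degree $\underline i$ at the points of $X$, so it is unchanged by field extension. We say that $X$ is \emph{independent} in degree $\underline i$ if $H_X(\underline i)=|X|$. It is then independent in all larger degrees, where degrees are compared componentwise.

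Put $t_l=|\pi_l(X)|$. For $P\in\pi_1(X)$, let $X_P$ be the fibre of $X$ over $P$, viewed in the product of the remaining factors.

\begin{theorem}[{\cite[Proposition 4.2]{VT1}}]\label{vt}
If $i\geq t_1-1$, then $H_X(i,\underline j)=\sum_{P\in\pi_1(X)}H_{X_P}(\underline j)$. The analogous formula holds for each of the other factors.
\end{theorem}

This is stated in \cite{VT1} for algebraically closed fields of characteristic zero. It holds over $K$ because forms of degree $i\geq t_1-1$ take arbitrary values on $\pi_1(X)$.

The \emph{border} of $H_X$ is the tuple $(B_1,\dots,B_k)$, where $B_l$ is the array of values $H_X(\underline j)$ with $j_l=t_l-1$ and $0\leq j_h\leq t_h-1$ for $h\neq l$. By Theorem \ref{vt}, $H_X$ is determined by its values on $\{0,\dots,s\}^k$, where $s=|X|$. In statements about algorithms, a function is presented by such a table, with last entry $s$, and is understood to be constant in each variable from $s$ on.

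Now consider $\popo$, with $R=K[x_0,x_1,y_0,y_1]$. We call the curves $\{P\}\times\pr^1$ \emph{rows} and the curves $\pr^1\times\{Q\}$ \emph{columns}. They have degrees $(1,0)$ and $(0,1)$ respectively. Write
\[d_X(i,j)=\dim_K(I_X)_{i,j}=(i+1)(j+1)-H_X(i,j).\]
Theorem \ref{vt} becomes
\begin{equation}\label{rows}
H_X(i,j)=\sum_{V\text{ a row}}\min\{|X\cap V|,\,j+1\}\qquad\text{for } i\geq t_1-1,
\end{equation}
and symmetrically for columns. Thus $H_X$ determines the list of numbers $|X\cap V|$, and the corresponding list for columns.

\begin{lemma}\label{rado}
Let $Y\subseteq\popo$ be finite, let $V_1,\dots,V_n$ be distinct rows, and fix $(i,j)$ with $i\geq n$. Obtain $Y'$ from $Y$ by adding $M_a$ general points of $V_a$ for each $a$. Then, with $V_S=\bigcup_{a\in S}V_a$,
\[d_{Y'}(i,j)=\max_{S\subseteq\{1,\dots,n\}}\Big(d_{Y\setminus V_S}(i-|S|,j)-\sum_{a\notin S}M_a\Big).\]
\end{lemma}

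\begin{proof}
We use Rado's theorem \cite{R} in the following form \cite[Section 11.2]{Ox}. If $A_1,\dots,A_N$ are nonempty subsets of a vector space, then the largest dimension spanned by vectors $v_l\in A_l$ is
\[\min_{J\subseteq\{1,\dots,N\}}\Big(\dim\operatorname{span}\bigcup_{l\in J}A_l+N-|J|\Big).\]
Apply this in the dual of $(I_Y)_{i,j}$, taking $M_a$ copies of the set of evaluations at points of $V_a$. The forms in $(I_Y)_{i,j}$ that vanish on $V_S$ make up a space of dimension $d_{Y\setminus V_S}(i-|S|,j)$, which gives the formula for the best choice of points. Attaining the largest rank is an open condition.
\end{proof}

The next lemma is a bigraded form of a theorem of Davis \cite{D}; see also \cite{BGM}. We include a proof.

\begin{lemma}\label{davis}
Let $K$ be algebraically closed and let $X\subseteq\popo$ be finite. Let $p,q,r\geq0$ and $i,j>p+q$ be integers, and suppose that
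\[d_X(i',j')=(i'-p+1)(j'-q+1)-r>0\]
whenever $(i-1,j-1)\leq(i',j')\leq(i+2,j+2)$. Let $G$ be the greatest common divisor of $(I_X)_{i,j}$, and let $Z=X\setminus\V(G)$. Then:
\begin{enumerate}
\item[(i)] $\deg G=(p,q)$, $|Z|=r$, and $Z$ is independent in degree $(i-p-1,j-q-1)$;
\item[(ii)] $G$ divides every form in $I_X$ of degree at most $(i+2,j+2)$;
\item[(iii)] a row in $\V(G)$ contains more than $j-q$ points of $X$, and a column in $\V(G)$ contains more than $i-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_e$ be the space of binary forms of degree $e$. For $0\neq U\subseteq S_e$ we have $\dim US_1\geq\dim U+1$, and equality forces $U=fS_{\dim U-1}$ for some form $f$. Indeed, in case of equality, $U'=\{g: gS_1\subseteq U\}$ has dimension $2\dim U-\dim US_1=\dim U-1$. If $U'\neq0$, then $U'S_1=U$, and we conclude by induction.

Let $\deg G=(p',q')$. We have $(I_X)_{i,j}=G\cdot(I_Z)_{i-p',j-q'}$, and the second factor has finitely many base points. Choose an irreducible curve $C=\V(\ell)\cong\pr^1$ of degree $(1,1)$ that avoids these points and $X$, and is not contained in $\V(G)$. Then $\ell$ is a nonzerodivisor modulo $I_X$ and modulo $I_Z$. The restriction of $(I_X)_{i,j}$ to $C$ has dimension
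\[d_X(i,j)-d_X(i-1,j-1)=i+j+1-p-q,\]
and the restriction of $(I_X)_{i+1,j+1}$ has dimension larger by $2$.

The first restriction is $G|_C\cdot U$, where $U\subseteq S_{i+j-p'-q'}$ has no base points. The second contains $G|_C\cdot US_2$. Hence $\dim US_1=\dim U+1$, and so $U=S_{i+j-p'-q'}$. It follows that $p'+q'=p+q$, and that $R/(I_Z,\ell)$ vanishes in all degrees $\geq(i-p',j-q')$. Therefore $H_Z$ is constant along the diagonal starting at $(i-p'-1,j-q'-1)$, and $Z$ is independent in that degree.

Since $G$ divides every form in $I_X$ of degree at most $(i,j)$, we obtain
\[d_X(i',j')=(i'-p'+1)(j'-q'+1)-|Z|\quad\text{for } i'\in\{i-1,i\},\ j'\in\{j-1,j\}.\]
Comparison with the hypothesis gives (i). Now $G\cdot(I_Z)_{i+2-p,j+2-q}$ has dimension $d_X(i+2,j+2)$, which gives (ii).

For (iii), suppose that a row $V=\V(v)\subseteq\V(G)$ has at most $j-q$ points of $X$. Choose a form $A$ of degree $(i-p+1,j-q)$ that vanishes on $X\cap V$ but not on $V$. By (i), after subtracting a multiple of $v$ we may assume that $A$ vanishes on $Z$. Then $(G/v)A$ lies in $(I_X)_{i,j}$ and is not divisible by $G$, a contradiction. Columns are treated in the same way.
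\end{proof}

\begin{remark}\label{plane}
The same proof, with a line in place of $C$, gives Davis's original statement in the following form. Let $Y\subseteq\pr^2$ be finite and let $j>e$. Suppose that $\dim(I_Y)_{j'}=\binom{j'-e+2}{2}-r>0$ for $j'=j-1,j,j+1$. Then the greatest common divisor of $(I_Y)_j$ has degree $e$, and exactly $r$ points of $Y$ lie off the curve that it defines.
\end{remark}

\section{Polynomial equations and involutions of $\pr^1$}

This section contains a variant of von Staudt's construction. The use of free parameters to avoid coincidences is standard in this subject; see, for example, \cite{KMM}. An \emph{involution} is an element of order two in $\PGL_2(K)$. Equivalently, it is the class of an invertible nonscalar matrix of trace zero.

\begin{definition}
An \emph{involution system} $\Sigma$ consists of six-element subsets $T_1,\dots,T_m$ of $\{1,\dots,n\}$, with $m\geq1$. The \emph{pairs} of $T_c=\{a_1<\dots<a_6\}$ are $\{a_1,a_2\}$, $\{a_3,a_4\}$ and $\{a_5,a_6\}$. A \emph{solution} of $\Sigma$ over $K$ is a list of distinct points $P_1,\dots,P_n\in\pr^1(K)$ such that, for each $c$, some involution $\sigma_c$ exchanges $P_a$ and $P_b$ for all three pairs $\{a,b\}$ of $T_c$.
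\end{definition}

We recall a classical fact.

\begin{lemma}\label{inv}
Two disjoint pairs of distinct points of $\pr^1(K)$ are exchanged by a unique involution. Three such pairs are exchanged by one involution if and only if the three binary quadrics having these pairs as roots are linearly dependent.
\end{lemma}

\begin{proof}
Send a matrix $\sigma$ of trace zero to the bilinear form $\det(\sigma u,v)$. This identifies such matrices with symmetric bilinear forms on $K^2$, that is, with linear functionals on binary quadrics. If $\sigma$ is invertible, its functional kills the quadric with roots $P,P'$ exactly when $\sigma P=P'$. If $\sigma\neq0$ is singular, the bilinear form has rank one, and all quadrics killed by the functional have a common root. Both statements follow.
\end{proof}

\begin{proposition}\label{staudt}
From a finite system $\Phi$ of polynomial equations over $\mathbb Z$ one can construct, in polynomial time, an involution system $\Sigma$ with the following property: for every infinite field $K$, $\Sigma$ has a solution over $K$ if and only if $\Phi$ has a solution in $K$.
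\end{proposition}

\begin{proof}
\emph{Step 1: avoiding the values $0$ and $1$.} By naming intermediate results, we may assume that $\Phi$ is nonempty and that its equations have the forms $z_a=1$, $z_a=z_b+z_c$ and $z_a=z_bz_c$. Substitute $z_a=u_a-v_a$, expand, and move each negative term to the other side. Multiply both sides by a new unknown $\theta$, and add a new unknown $\omega$ to both sides. Each side is now $\omega$ plus a sum of monomials divisible by $\theta$.

Introduce an unknown for each partial product of each monomial, starting from $\theta$, and for each partial sum, starting from $\omega$. Use the same unknown for the two total sums of an equation. This gives a system of equations of the forms $\xi\eta=\zeta$ and $\xi+\eta=\zeta$. Any solution of it with $\theta\neq0$ yields a solution of $\Phi$. Conversely, fix a solution of $\Phi$, and regard $\theta$, $\omega$ and the $v_a$ as parameters. Every unknown becomes a nonconstant polynomial in these parameters, so for general values all the unknowns lie in $K\setminus\{0,1\}$.

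Finally, replace each equation $\xi+\eta=\zeta$ by $\xi'\zeta=\xi$, $\eta'\zeta=\eta$ and $\xi'+\eta'=1$, with new unknowns $\xi',\eta'$. If $\xi,\eta,\zeta\neq0$, then $\xi',\eta'\notin\{0,1\}$. We obtain a system $\Psi$ of equations $\xi\eta=\zeta$ and $\xi+\eta=1$ that is solvable in $K\setminus\{0,1\}$ exactly when $\Phi$ is solvable in $K$.

\emph{Step 2: cross-ratios.} We introduce labels, to which distinct points of $\pr^1(K)$ are to be assigned. Each unknown $\xi$ receives a block of four labels $(p_1,\dots,p_4)_\xi$. Its value is defined by requiring this block to be projectively equivalent to $(\infty,0,1,\xi)$. A \emph{link} is the requirement that two ordered quadruples, taken from different blocks, be projectively equivalent.

For an equation $\xi+\eta=1$, link the block of $\xi$ to $(p_1,p_3,p_2,p_4)_\eta$. For an equation $\xi\eta=\zeta$, introduce a block $(q_1,\dots,q_5)$, and link
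\[(q_1,q_2,q_3,q_4),\qquad(q_1,q_2,q_3,q_5),\qquad(q_1,q_2,q_4,q_5)\]
to the blocks of $\eta$, $\zeta$ and $\xi$ respectively. These links imply the equations. Conversely, given a solution of $\Psi$ in $K\setminus\{0,1\}$, use the blocks $(\infty,0,1,\xi)$ and $(\infty,0,1,\eta,\zeta)$. Each consists of distinct points. Moving each block by a general element of $\PGL_2(K)$ makes all the points distinct.

\emph{Step 3: involutions.} Replace a link between $A$ and $B$ by a new quadruple $A'$, together with the requirements that an involution take $A$ to $A'$ and that an involution take $A'$ to $B$. These imply the link.

Conversely, suppose that $hA=B$. Since $A$ and $B$ are disjoint, $h$ fixes no point of $A$. The space $W$ of matrices $\sigma$ with $\tr\sigma=\tr(h\sigma)=0$ has dimension two. If $0\neq\sigma\in W$ kills a vector $u\neq0$, then $\sigma$ and $h\sigma$ are both nilpotent with kernel and image $Ku$, so $h$ fixes $[u]$. This has two consequences. First, up to scalars $W$ has at most two nonzero singular elements. Second, for $[u]\in A$, the map $\sigma\mapsto\sigma u$ is an isomorphism $W\to K^2$. Hence a general $\sigma\in W$ is invertible, and $A'=\sigma A$ avoids any given finite set. The involutions $\sigma$ and $h\sigma$ meet the requirements.

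\emph{Step 4: ordering.} Number the labels used so far. For each involution required in Step 3, introduce four further labels $f_1<f_2<f_3<f_4$, larger than all of those. For each of the four pairs $\{a,b\}$ that the involution must exchange, put $\{a,b,f_1,f_2,f_3,f_4\}$ into $\Sigma$. By the uniqueness in Lemma \ref{inv}, a solution of $\Sigma$ meets the requirements of Step 3. Conversely, given the involution $\sigma$, choose $P_{f_1}$ and $P_{f_3}$ general, and put $P_{f_2}=\sigma P_{f_1}$ and $P_{f_4}=\sigma P_{f_3}$.
\end{proof}

\section{The Hilbert functions of points in $\popo$}

In this section we fix an involution system $\Sigma=(T_1,\dots,T_m)$ on $\{1,\dots,n\}$. We attach to it a function $H_\Sigma:\N^2\to\N$ that is computable in polynomial time and does not depend on $K$, and we prove the following.

\begin{proposition}\label{key}
The function $H_\Sigma$ is the Hilbert function of a set of points in $\popo$ over $K$ if and only if $\Sigma$ has a solution over $K$.
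\end{proposition}

\subsection{The function $H_\Sigma$}

The definition describes a set with three parts. There are $2N_c$ points on a curve of degree $(2,2)$ for each $c$, there are $M_a$ general points on a row for each $a$, and there are $z$ general points. The last part hides the degrees close to the axes, where the first two would be difficult to control.

Put $w=100(m+n)$. For $0\leq a\leq n$ and $0\leq c\leq m$, let
\[M_a=w(w-a),\quad j_a=M_a-\tfrac12w,\qquad N_c=w^3(w-c),\quad i_c=N_c-\tfrac12w^3.\]
Sums over $a$ or $c$ start at $1$. Put
\[s_0=2\sum_cN_c+\sum_aM_a,\qquad z=ws_0,\]
so that $w^4<s_0\leq w^5/50$. For $c\geq1$, let
\[\nu_{a,c}=2N_c-|T_c\cap\{1,\dots,a\}|,\qquad\delta_{a,c}(i,j)=2(i-a+j-4c+4)-\nu_{a,c}.\]
Define $\chi(i,\delta)=1$ if $\delta=0$ and $i$ is even, and $\chi(i,\delta)=\max\{\delta,0\}$ otherwise. Set
\[f_a(i,j)=(i-a-2m+1)(j-2m+1)+\sum_c\chi\big(i-a,\delta_{a,c}(i,j)\big)-\sum_{b>a}M_b.\]

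Let $\mu_a=M_a+\#\{c:a\in T_c\}$. Let $\rho$ be the list $\mu_1,\dots,\mu_n$ followed by $2\sum_cN_c-6m$ ones. Let $\kappa$ be the list of $\sum_cN_c$ twos and $\sum_aM_a$ ones. Both lists have sum $s_0$.

\begin{definition}
Let
\[d^0(i,j)=\begin{cases}
(i+1)(j+1)-\sum_l\min\{\rho_l,j+1\}&\text{if } i\geq s_0,\\
(i+1)(j+1)-\sum_l\min\{\kappa_l,i+1\}&\text{if } j\geq s_0,\\
\max_{0\leq a\leq n}f_a(i,j)&\text{if } w\leq i,j<s_0,\\
0&\text{otherwise.}
\end{cases}\]
The first two formulas agree where both apply. Define
\[d(i,j)=\max\{0,\,d^0(i,j)-z\},\qquad H_\Sigma(i,j)=(i+1)(j+1)-d(i,j).\]
\end{definition}

Let $\alpha$ and $\beta$ be the lists $\rho$ and $\kappa$ with $z$ ones appended, and let $t_1$ and $t_2$ be their lengths. Directly from the definition,
\begin{equation}\label{stable}
H_\Sigma(i,j)=\begin{cases}\sum_l\min\{\alpha_l,j+1\}&\text{if } i\geq t_1-1,\\ \sum_l\min\{\beta_l,i+1\}&\text{if } j\geq t_2-1.\end{cases}
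\end{equation}
So $H_\Sigma$ is given by a table on $\{0,\dots,s\}^2$ with $s=s_0+z\leq w^6$, and this table can be computed in polynomial time.

We will need the values of $d$ near the degrees $(i_c,j_a)$. Put
\[r_{a,c}=z+\sum_{b>a}M_b+\sum_{c'>c}\nu_{a,c'},\qquad g_{a,c}(i,j)=(i-a-2c+1)(j-2c+1)-r_{a,c}.\]

\begin{lemma}\label{values}
Let $0\leq a\leq n$ and $j_a-1\leq j\leq j_a+2$.
\begin{enumerate}
\item[(i)] If $0\leq c\leq m$ and $i_c-1\leq i\leq i_c+2$, then $d(i,j)=g_{a,c}(i,j)>0$.
\item[(ii)] If $1\leq c\leq m$ and $i_c\leq i\leq i_{c-1}$, then
\[d(i,j)=g_{a,c}(i,j)+\chi\big(i-a,\delta_{a,c}(i,j)\big).\]
Moreover, $\delta_{a,c}(i_c,j)<0<\delta_{a,c}(i_{c-1},j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $w^4/2+w<i<w^4$ and $w^2/2+w<j<w^2$. Hence $d^0=\max_bf_b$, and $f_a>w^6/4-w^3>z$.

We have $\delta_{b-1,c'}-\delta_{b,c'}\in\{1,2\}$, so each of the $m$ terms $\chi$ drops by $0$, $1$ or $2$ in passing from $f_{b-1}$ to $f_b$. Thus
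\[M_b-(j+1)\leq f_b-f_{b-1}\leq M_b-(j-2m+1).\]
The left side is positive for $b\leq a$, and the right side is negative for $b>a$. Therefore $d=f_a-z>0$.

The number $\frac12\delta_{a,c'}(i,j)$ differs from $i-N_{c'}$ by at most $w^2$. So in case (i), $\delta_{a,c'}$ is negative for $c'\leq c$ and positive for $c'>c$. Since $\delta_{a,c'}$ increases with $i$, in case (ii) it is negative for $c'<c$ and positive for $c'>c$. Both formulas now follow by summing, over $c'>c$, the identity
\[\delta_{a,c'}+\nu_{a,c'}=(i-a-2c'+3)(j-2c'+3)-(i-a-2c'+1)(j-2c'+1).\qedhere\]
\end{proof}

\subsection{From a solution to a set of points}

\begin{proof}[Proof of Proposition \ref{key}, sufficiency]
Let $P_1,\dots,P_n$ be a solution, with involutions $\sigma_c$, and let $V_a=\{P_a\}\times\pr^1$. Choose $h_1,\dots,h_m\in\PGL_2(K)$ so that the $m$ sets
\[h_c\big(\{P_1,\dots,P_n\}\cup\sigma_c\{P_1,\dots,P_n\}\big)\]
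are pairwise disjoint. Let $E_c=\Gamma_c\cup\Gamma_c'$ be the union of the graphs of $h_c$ and $h_c\sigma_c$. This is a curve of degree $(2,2)$. No two of the curves $E_c$ meet on a row $V_a$, so no two have a common component.

The column over $h_cP$ meets $E_c$ in $(P,h_cP)\in\Gamma_c$ and $(\sigma_cP,h_cP)\in\Gamma_c'$. For each pair $\{a<b\}$ of $T_c$, take the column over $h_cP_a$. It meets $E_c$ in one point of $V_a$ and one point of $V_b$. Take $N_c-3$ general columns as well. Let $D_c$ be the intersection of $E_c$ with these $N_c$ columns, and let $Y=\bigcup_cD_c$. Then:
\begin{itemize}
\item $D_c$ consists of $2N_c$ smooth points of $E_c$, none lying on another $E_{c'}$;
\item $D_c$ has one point on $V_a$ if $a\in T_c$, and none otherwise;
\item the chosen columns are all distinct, and no row other than the $V_a$ contains two points of $Y$.
\end{itemize}
Write $D_c^a$ and $Y^a$ for the sets obtained from $D_c$ and $Y$ by deleting the points on $V_1\cup\dots\cup V_a$. We have $|D^a_c|=\nu_{a,c}$. The numbers of points of $D^a_c$ on $\Gamma_c$ and on $\Gamma'_c$ differ by at most one. If $\nu_{a,c}$ is even, then $D^a_c$ is cut out on $E_c$ by $\nu_{a,c}/2$ columns.

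\smallskip
\noindent\emph{Claim.} The line bundle $L=\OO_{E_c}(i,j)(-D_c^a)$, of degree $\delta=2(i+j)-\nu_{a,c}$, has $h^0(L)=\chi(i,\delta)$. If $\delta>0$, then $h^1(L)=0$.

\smallskip
\noindent\emph{Proof of the Claim.} Let $e\geq e'\geq e-1$ be the degrees of $L$ on the two components. These are smooth rational curves meeting in a scheme of length two, so $L$ is an extension of $\OO_{\pr^1}(e')$ by $\OO_{\pr^1}(e-2)$. This settles the case $\delta\neq0$.

If $\delta=0$, then $L\cong\OO_{E_c}(i,-i)$. For general $P$, the rows over $P$ and $\sigma_cP$ cut out the same divisor on $E_c$ as the columns over $h_cP$ and $h_c\sigma_cP$. Hence $\OO_{E_c}(2,-2)$ is trivial, and $h^0(L)=1$ for even $i$. For odd $i$ we have $L\cong\OO_{E_c}(1,-1)$. This bundle has no sections, since $H^0(\OO(1,-1))=H^1(\OO(-1,-3))=0$ on $\popo$. \hfill$\diamondsuit$

\smallskip
Let $i,j\geq w$. Taking residuals successively with respect to $E_1,\dots,E_m$ filters the sheaf $\mathcal I_{Y^a}(i-a,j)$. The quotients are
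\[L_c=\OO_{E_c}(i-a-2c+2,\,j-2c+2)(-D_c^a)\qquad(1\leq c\leq m),\]
and the last subsheaf is $\OO(i-a-2m,j-2m)$, which has no $H^1$. The degree of $L_c$ is $\delta_{a,c}(i,j)$, which is strictly increasing in $c$. So if $L_c$ has a nonzero section, then all later terms have vanishing $H^1$. Therefore $h^0$ is additive along the filtration, and the Claim gives
\[d_{Y^a}(i-a,j)=f_a(i,j)+\sum_{b>a}M_b.\]

Obtain $X_0$ from $Y$ by adding $M_a$ general points of $V_a$ for each $a$, and apply Lemma \ref{rado}. For $|S|=a$, the number $d_{Y\setminus V_S}(i-a,j)$ lies between $d_Y(i-a,j)$ and $d_Y(i-a,j)+6m$. Replacing any other such $S$ by $\{1,\dots,a\}$ lowers $\sum_{b\notin S}M_b$ by at least $w>6m$. So the maximum is attained on an initial segment, and $d_{X_0}(i,j)=d^0(i,j)$ for $w\leq i,j<s_0$.

The set $X_0$ has $s_0$ points, with row sizes $\rho$ and column sizes $\kappa$. By \eqref{rows}, $d_{X_0}(i,j)=d^0(i,j)$ also when $i\geq s_0$ or $j\geq s_0$. In the remaining degrees, $d_{X_0}(i,j)\leq(i+1)(j+1)\leq ws_0=z$.

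Finally, obtain $X$ by adding $z$ general points of $\popo$ to $X_0$. Then $d_X=\max\{0,d_{X_0}-z\}=d$ on $\{0,\dots,s\}^2$. By Theorem \ref{vt} and \eqref{stable}, $H_X=H_\Sigma$.
\end{proof}

\subsection{From a set of points to a solution}

\begin{proof}[Proof of Proposition \ref{key}, necessity]
Let $X$ be any set of points with $H_X=H_\Sigma$. By \eqref{rows} and \eqref{stable}, $X$ has row sizes $\alpha$ and column sizes $\beta$. Since $\mu_1>\dots>\mu_n>1$, there is a unique row $V_a=\{P_a\}\times\pr^1=\V(v_a)$ containing exactly $\mu_a$ points of $X$. The points $P_a\in\pr^1(K)$ are distinct, and we show that they solve $\Sigma$. By Lemma \ref{inv} this is a statement about linear dependence, so we may assume that $K$ is algebraically closed.

\emph{Step 1: the curves.} Let $G_{a,c}$ be the greatest common divisor of $(I_X)_{i_c,j_a}$, and let $Z_{a,c}=X\setminus\V(G_{a,c})$. By Lemma \ref{values}(i), we may apply Lemma \ref{davis} with $(p,q,r)=(a+2c,2c,r_{a,c})$. Since $i_c$ and $j_a$ are decreasing, $G_{a,c}$ divides $G_{a',c'}$ whenever $a\leq a'$ and $c\leq c'$.

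Every row has at most $\mu_1\leq j_0-2m$ points of $X$, and every column has at most two. By Lemma \ref{davis}(iii), $\V(G_{0,c})$ contains no row or column. On the other hand, each of $V_1,\dots,V_a$ has more than $j_a$ points of $X$, and so lies in $\V(G_{a,c})$. Comparing degrees gives, up to a scalar,
\[G_{a,c}=v_1\cdots v_aG_{0,c}.\]

Fix $c\geq1$. The form $F=G_{0,c}/G_{0,c-1}$ has degree $(2,2)$. It is either irreducible or a product of two irreducible forms of degree $(1,1)$. Let $E$ be the curve defined by $F$, with its scheme structure, and put
\[D^a=Z_{a,c-1}\cap E=Z_{a,c-1}\setminus Z_{a,c}.\]
Then $D^a=D^0\setminus(V_1\cup\dots\cup V_a)$, and $|D^a|=r_{a,c-1}-r_{a,c}=\nu_{a,c}$.

\emph{Step 2: forms on $E$.} Let $(i,j)$ be as in Lemma \ref{values}(ii), and put $(i',j')=(i-a-2c+2,\,j-2c+2)$. Consider
\[0\longrightarrow(I_{Z_{a,c}})_{i'-2,j'-2}\stackrel{\times F}{\longrightarrow}(I_{Z_{a,c-1}})_{i',j'}\longrightarrow\big(I_{D^a}/(F)\big)_{i',j'}\longrightarrow0.\]
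By Lemma \ref{davis}(i), $Z_{a,c}$ is independent in degree $(i'-2,j'-2)$. So the first term has dimension $g_{a,c}(i,j)$. The sequence is also exact on the right, because any form can be made to vanish on $Z_{a,c}$ by subtracting a multiple of $F$. By Lemma \ref{davis}(ii) applied to $G_{a,c-1}$, the middle term has dimension $d(i,j)$. Lemma \ref{values}(ii) now gives
\begin{equation}\label{onE}
\dim\big(I_{D^a}/(F)\big)_{i',j'}=\chi\big(i',\,2(i'+j')-|D^a|\big).
\end{equation}

\emph{Step 3: divisor classes.} Suppose that $|D^a|$ is even. For each of the four allowed values of $j$, there is an $i$ between $i_c$ and $i_{c-1}$ with $\delta_{a,c}(i,j)=0$. So \eqref{onE} holds in four consecutive degrees on the line $2(i'+j')=|D^a|$. In these degrees the dimension is $1$ for even $i'$ and $0$ for odd $i'$. Take one of the two degrees with $i'$ even, and let $A\in I_{D^a}\setminus(F)$ have that degree.

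We claim that $A$ and $F$ are coprime. If not, then $F=F_1F_2$ and $A=F_1A_1$, where $F_1,F_2$ are irreducible of degree $(1,1)$ and $F_2\nmid A_1$. On $\V(F_2)\cong\pr^1$, the forms of any nonnegative degree $(e,e')$ restrict onto all binary forms of degree $e+e'$. So for either choice of sign there is a form $A_2$ of degree $(i'-1\pm1,\,j'-1\mp1)$ whose restriction to $\V(F_2)$ is that of $A_1$. Then $F_1A_2\in I_{D^a}\setminus(F)$ has degree $(i'\pm1,j'\mp1)$. At least one of these two degrees is among our four, which contradicts \eqref{onE}.

The scheme defined by $A$ and $F$ therefore has length $2(i'+j')=|D^a|$. It contains $D^a$, so it equals $D^a$. Thus $D^a$ is a Cartier divisor on $E$, and $\OO_E(D^a)\cong\OO_E(i',j')$. This holds for both degrees with $i'$ even. Taking $a=0$ shows that
\begin{equation}\label{torsion}
\OO_E(2,-2)\cong\OO_E.
\end{equation}
Consequently
\begin{equation}\label{class}
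\OO_E(D^a)\cong\OO_E\big(0,\tfrac12|D^a|\big)\quad\text{whenever $|D^a|$ is even.}
\end{equation}

\emph{Step 4: the involution.} Write $T_c=\{a_1<\dots<a_6\}$, and put $a_0=0$. Since $|D^a|=\nu_{a,c}$, the set $D^0$ has one point on $V_a$ for $a\in T_c$, and none on the other rows $V_a$. So for $l=1,2,3$, the set $D^{a_{2l-2}}$ is the disjoint union of $D^{a_{2l}}$ and two points $p\in V_{a_{2l-1}}$ and $p'\in V_{a_{2l}}$. Both sets have even cardinality, so \eqref{class} gives $\OO_E(p+p')\cong\OO_E(0,1)$.

Since $H^1(\OO(-2,-1))=0$, every section of $\OO_E(0,1)$ comes from a form of degree $(0,1)$. Hence $p$ and $p'$ lie on one column $\pr^1\times\{Q_l\}$. The binary quadric $F(x;Q_l)$ is nonzero, because $E$ contains no column. Its roots are $P_{a_{2l-1}}$ and $P_{a_{2l}}$.

It remains to show that these three quadrics are dependent. We have $H^0(\OO(2,-2))=0$, while $H^0(\OO_E(2,-2))\neq0$ by \eqref{torsion}. So multiplication by $F$,
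\[H^1(\OO(0,-4))\longrightarrow H^1(\OO(2,-2)),\]
has a nonzero kernel. By the K\"unneth formula and Serre duality, this is the map $(R_{0,2})^*\to R_{2,0}$ defined by the tensor $F\in R_{2,0}\otimes R_{0,2}$. Both spaces have dimension three, so the image has dimension at most two. The image contains $F(x;Q)$ for every $Q$. By Lemma \ref{inv}, the three pairs of $T_c$ are exchanged by an involution.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Sigma$ be given by Proposition \ref{staudt}, and put $H_\Phi(\underline i)=H_\Sigma(i_1,i_2)$. Suppose that $H_X=H_\Phi$ for some $X\subseteq\pnk$. Since $H_\Sigma(1,0)=H_\Sigma(0,1)=2$, the sets $\pi_1(X)$ and $\pi_2(X)$ span lines. Since $H_\Sigma(0,0)=1$, the other projections of $X$ are single points. So $X$ lies in a linearly embedded $\popo$, where its Hilbert function is $H_\Sigma$. Conversely, such an embedding takes a set with Hilbert function $H_\Sigma$ to one with Hilbert function $H_\Phi$. Now apply Proposition \ref{key}.
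\end{proof}

\begin{corollary}\label{consequences}
Fix a product $\pnk$ with $k\geq2$.
\begin{enumerate}
\item[(i)] Let $S$ be a finite set of primes. There is a function that is the Hilbert function of a set of points over $K$ exactly when $\operatorname{char}K\in S$. There is another for which this happens exactly when $\operatorname{char}K\notin S$.
\item[(ii)] For each $K$, deciding whether a function is the Hilbert function of a set of points is polynomial-time equivalent to deciding whether a system of polynomial equations over $\mathbb Z$ has a solution in $K$. In particular, it is NP-hard.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $N$ be the product of the primes in $S$, and apply Theorem \ref{main} to the equations $N=0$ and $N\xi=1$.

For (ii), one reduction is Theorem \ref{main}. For the other, take a table on $\{0,\dots,s\}^k$ with last entry $s$, and let the coordinates of $s$ points be unknowns. An evaluation matrix $M$ has rank $h$ exactly when $M=AB$ and $A'MB'=I_h$ for some matrices $A,B,A',B'$, where $A$ has $h$ columns. Impose these equations in each degree of the table. The condition in degree $(s,\dots,s)$ ensures that the coordinates define $s$ distinct points. The resulting system has polynomial size. NP-hardness follows because Boolean satisfiability can be written as a polynomial system over any field, using the equations $\xi^2=\xi$.
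\end{proof}

\begin{remark}
By (ii), Question \ref{q1} over $\mathbb Q$ is equivalent to Hilbert's tenth problem over $\mathbb Q$. The recent preprint \cite{OAI} states that no algorithm decides whether a polynomial with integer coefficients has a rational zero. Granting that result, no algorithm recognizes the Hilbert functions of sets of rational points in $\popo$. Nothing else in this paper depends on \cite{OAI}.
\end{remark}

\section{The borders of points in $\pnk$}

We now turn to Question \ref{q2}. The case of three or more factors follows from Section 4, while the case of two factors needs a separate construction.

\subsection{Three or more factors}

\begin{proof}[Proof of Theorem \ref{borders} for $k\geq3$]
Let $t_1,t_2$ be as in \eqref{stable}, and put $t_l=1$ for $l\geq3$. Form the arrays $B_1,\dots,B_k$ from $H_\Phi$ using these numbers. If $H_X=H_\Phi$, then $|\pi_l(X)|=t_l$ for all $l$, and $(B_1,\dots,B_k)$ is the border of $H_X$.

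Conversely, suppose that $H_X$ has this border. The sizes of the arrays give $|\pi_l(X)|=t_l$. Since $t_3=1$, the array $B_3$ lists all values of $H_X$ in degrees at most $(t_1-1,\dots,t_k-1)$. By Theorem \ref{vt} and \eqref{stable}, $H_X=H_\Phi$. This proves (ii), and (i) follows as in Corollary \ref{consequences}.
\end{proof}

\subsection{Two factors}

By symmetry we may assume that $n_2\geq2$. As in \cite{VT1}, we write the border of $X\subseteq\pr^{n_1}\times\pr^{n_2}$ as $(B_C,B_R)$. With $t=|\pi_1(X)|$ and $r=|\pi_2(X)|$, these are the vectors
\[B_C(j)=H_X(t-1,j)\quad(0\leq j<r),\qquad B_R(i)=H_X(i,r-1)\quad(0\leq i<t).\]

We will use two known results. The first is that the following problem is NP-hard, even when its input is written in unary. Given positive integers $\gamma_1,\dots,\gamma_{3u}$ with sum $uB$, decide whether they can be divided into $u$ classes, each with sum $B$. This follows from the strong NP-completeness of \textsc{3-Partition} \cite{GJ}. The second is a standard computation in the plane (see \cite{GeMaRo} and \cite{CHT}).

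\begin{lemma}\label{lines}
Let $Y\subseteq\pr^2$ be a finite set covered by lines $\ell_1,\dots,\ell_u$. Suppose that exactly $\lambda_l$ of its points lie on $\ell_l$ and on no earlier line, where $\lambda_1>\dots>\lambda_u>0$. Then
\[H_Y(j)=\sum_{l=1}^u\min\big\{\lambda_l,\max\{0,j-l+2\}\big\}.\]
\end{lemma}

\begin{proof}
Successive residuation filters $\mathcal I_Y(j)$, with quotients $\OO_{\ell_l}(j-l+1-\lambda_l)$ and last subsheaf $\OO(j-u)$. The degrees of the quotients are nondecreasing. If one quotient has a nonzero section, then all later terms have vanishing $H^1$. So $h^0$ is additive along the filtration, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{borders} for $k=2$]
Given $\gamma_1,\dots,\gamma_{3u}$ with sum $uB$, put
\[\lambda_l=(3u+2)(u+1-l),\qquad\tau_l=\lambda_l+l-2,\qquad r=\sum_{l=1}^u\lambda_l,\qquad t=uB+2.\]
Note that $\tau_l-\tau_{l+1}=3u+1$, $\tau_u=4u$ and $\tau_1<r$. Put $\gamma_q=0$ for $3u<q\leq r$, and let $H_*$ be the function in Lemma \ref{lines} for these $\lambda_l$. Define
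\begin{align*}
B_C(j)&=tH_*(j)-B\cdot\#\{l:\tau_l\leq j\}&&(0\leq j<r),\\
B_R(i)&=\sum_{q=1}^r\min\{i+1,\,t-\gamma_q\}&&(0\leq i<t).
\end{align*}
These vectors can be computed in polynomial time. We show that they form a border exactly when the $\gamma_q$ can be divided as required.

Suppose first that a division exists. Choose $u$ lines in a plane of $\pr^{n_2}$, and choose $\lambda_l$ points on the $l$th line lying on none of the others. Number these points $Q_1,\dots,Q_r$ so that $Q_q$ is on the $l$th line whenever $\gamma_q$ is in the $l$th class. Form the product of this set with $t$ collinear points of $\pr^{n_1}$. For each $q$, delete $\gamma_q$ points with second coordinate $Q_q$, in such a way that the $uB$ deleted points have distinct first coordinates. By Lemma \ref{lines}, deleting one point of the $l$th line from a fibre lowers its Hilbert function by $1$ in exactly the degrees $j\geq\tau_l$. This happens in $B$ fibres for each $l$. By Theorem \ref{vt}, the resulting set has border $(B_C,B_R)$.

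Conversely, suppose that $X$ has this border. We may assume that $K$ is algebraically closed. Put $Y=\pi_2(X)$. Then $|\pi_1(X)|=t$, $|Y|=r$, and $|X|=B_R(t-1)=rt-uB$. So $X$ is obtained from $\pi_1(X)\times Y$ by deleting $uB$ points.

In particular, every fibre of $\pi_2|_X$ has at least two points. Since $B_R(1)=2r$, Theorem \ref{vt} shows that all these fibres are collinear. Then $B_R$ determines their sizes. We may thus write $Y=\{Q_1,\dots,Q_r\}$ so that $Q_q$ is missing from exactly $\gamma_q$ of the fibres $X_P$.

Deleting a point lowers each value of a Hilbert function by at most one. Hence $0\leq tH_Y(j)-B_C(j)\leq uB<t$ for $j<r$. The same inequalities hold with $H_*$ in place of $H_Y$, so $H_Y=H_*$. As $H_*(1)\leq3$, we may regard $Y$ as a subset of $\pr^2$. For $\tau_l-2\leq j\leq\tau_l$, the formula for $H_*$ gives
\[\dim(I_Y)_j=\binom{j-l+2}{2}-\sum_{l'>l}\lambda_{l'}>0.\]
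By Remark \ref{plane}, the greatest common divisor $G_l$ of $(I_Y)_{\tau_l-1}$ has degree $l$, and exactly $\sum_{l'>l}\lambda_{l'}$ points of $Y$ lie off $\V(G_l)$. Put $G_0=1$. Since $G_{l-1}$ divides $G_l$, the quotients define lines $\ell_1,\dots,\ell_u$. These cover $Y$, and the set $Y_l$ of points of $Y$ on $\ell_l$ and on no earlier line has $\lambda_l$ elements.

Let $e_{P,l}=|Y_l\setminus X_P|$. Only $Q_1,\dots,Q_{3u}$ can be missing from a fibre, so $e_{P,l}\leq3u$. The numbers $\lambda_l-e_{P,l}$ are therefore positive and strictly decreasing in $l$, and Lemma \ref{lines} applies to $X_P$. It gives
\[H_*(\tau_l)-H_{X_P}(\tau_l)=\sum_{l'\geq l}e_{P,l'}.\]
Summing over $P$ and comparing with $B_C(\tau_l)$, we find $\sum_{l'\geq l}\sum_Pe_{P,l'}=B(u-l+1)$ for every $l$. Hence
\[\sum_{Q_q\in Y_l}\gamma_q=\sum_Pe_{P,l}=B\qquad(1\leq l\leq u),\]
which is the required division.
\end{proof}

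\begin{remark}
For two factors, Theorem \ref{borders} gives NP-hardness but not universality. We do not know whether the set of borders in $\pr^1\times\pr^2$ depends on the field. Our arguments also use that the points are distinct, so they do not decide whether Theorem \ref{main} holds for arbitrary zero-dimensional subschemes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGM} A. Bigatti, A. V. Geramita, J. Migliore, \emph{Geometric consequences of extremal behavior in a theorem of Macaulay}, Trans. Amer. Math. Soc. 346 (1994), 203--235.

\bibitem{BM} P. Bonacini, L. Marino, \emph{Hilbert functions and set of points in $\popo$}, arXiv:1009.4059.

\bibitem{CHT} S. Cooper, B. Harbourne, Z. Teitler, \emph{Combinatorial bounds on Hilbert functions of fat points in projective space}, arXiv:0912.1915.

\bibitem{D} E. D. Davis, \emph{Complete intersections of codimension 2 in $\pr^r$: the Bezout--Jacobi--Segre theorem revisited}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 333--353.

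\bibitem{E} D. Erman, \emph{Murphy's Law for Hilbert function strata in the Hilbert scheme of points}, arXiv:1205.0587.

\bibitem{F} G. Favacchio, \emph{The Hilbert function of bigraded algebras in $k[\popo]$}, arXiv:1609.06950.

\bibitem{GJ} M. R. Garey, D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{GeMaRo} A. V. Geramita, P. Maroscia, L. G. Roberts, \emph{The Hilbert function of a reduced $k$-algebra}, J. London Math. Soc. (2) 28 (1983), 443--452.

\bibitem{GiMaRa} S. Giuffrida, R. Maggioni, A. Ragusa, \emph{On the postulation of $0$-dimensional subschemes on a smooth quadric}, Pacific J. Math. 155 (1992), 251--282.

\bibitem{GV} E. Guardo, A. Van Tuyl, \emph{On the Hilbert functions of sets of points in $\popo\times\pr^1$}, arXiv:1407.0650.

\bibitem{KMM} E. J. Kim, A. de Mesmay, T. Miltzow, \emph{Representing matroids over the reals is $\exists\mathbb R$-complete}, arXiv:2301.03221.

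\bibitem{Ma} M. Maican, \emph{On the Hilbert function of a finite scheme contained in a quadric surface}, arXiv:2203.14175.

\bibitem{Mn} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942), 83--89.

\bibitem{St} B. Sturmfels, \emph{On the decidability of Diophantine problems in combinatorial geometry}, Bull. Amer. Math. Soc. 17 (1987), 121--124.

\bibitem{VT1} A. Van Tuyl, \emph{The border of the Hilbert function of a set of points in $\pnk$}, J. Pure Appl. Algebra 176 (2002), 223--247. Numbering as in arXiv:math/0112185.

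\bibitem{VT2} A. Van Tuyl, \emph{The Hilbert functions of ACM sets of points in $\pnk$}, J. Algebra 264 (2003), 420--441.

\end{thebibliography}

\end{document}
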